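# A short variational proof of the measure contraction property for Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li and Zelenko proved that two lower bounds on the Tanaka–Webster curvature of a Sasakian manifold imply the measure contraction property $\mathcal{MCP}(k_1,k_2;2n,2n+1)$. We give a short proof for all $n\ge1$ and all $k_1,k_2\in\mathbb R$. We vary a minimizing geodesic, make the varied curves horizontal with the Reeb flow, and differentiate twice. The result is the usual Riemannian index inequality with one side condition: the test function in the direction $J\dot\gamma$ must have mean zero. Two explicit test functions then give the theorem.

## 1. Introduction

### The theorem

Let $M$ be a connected Sasakian manifold of dimension $2n+1$, with contact form $\alpha$, unit Reeb field $\xi$, metric $\langle\cdot,\cdot\rangle$ and Riemannian volume $\mu$. As in [LLZ], we normalize by
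$$J^2=-\mathrm{Id}+\alpha\otimes\xi,\qquad d\alpha(v,w)=\langle v,Jw\rangle .$$
Vectors in $\mathcal D=\ker\alpha=\xi^\perp$ are called horizontal. Let $\nabla$ be the Tanaka–Webster connection and $R$ its curvature, and put
$$K(w,v)=\langle R(w,v)v,w\rangle .$$

Let $d$ be the sub-Riemannian distance. We keep the standing assumption of [LLZ] that the sub-Riemannian geodesic flow is complete. For contact structures this is equivalent to completeness of $d$ [S, §7].

Fix $o\in M$ and put $r=d(o,\cdot)$. For almost every $x$ there is a unique constant-speed minimizing geodesic $[0,1]\ni t\mapsto\varphi_t(x)$ from $x$ to $o$.

Let $\operatorname{sn}_k$ be the solution of $y''+ky=0$ with $y(0)=0$ and $y'(0)=1$. Put
$$\sigma_k(t)=\frac{2-2\operatorname{sn}_k'(t)-kt\operatorname{sn}_k(t)}{k^2}\quad(k\neq0),\qquad \sigma_0(t)=\frac{t^4}{12}.$$

**Theorem** (Lee–Li–Zelenko). *Let $k_1,k_2\in\mathbb R$. Suppose that every orthonormal basis $e_1,\ e_2=Je_1,\ e_3,\dots,e_{2n}$ of every fibre of $\mathcal D$ satisfies*
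$$K(e_2,e_1)\ge k_1,\qquad \sum_{i=3}^{2n}K(e_i,e_1)\ge(2n-2)k_2. \tag{1}$$
*Put $A=\sigma_{k_1}\operatorname{sn}_{k_2}^{\,2n-2}$. Then, for every $o\in M$, every Borel set $U$ and every $t\in[0,1]$,*
$$\mu(\varphi_t(U))\ \ge\ \int_U(1-t)\,\frac{A((1-t)r)}{A(r)}\,d\mu. \tag{2}$$

Inequality (2) is exactly $\mathcal{MCP}(k_1,k_2;2n,2n+1)$. Indeed, with $\rho=(1-t)r$, the functions used in [LLZ] are $\mathcal M_1(kr^2,t)=\sigma_k(\rho)/\rho^4$ and $\mathcal M_2(kr^2,t)=\operatorname{sn}_k(\rho)/\rho$. So the integrand in (2) equals
$$(1-t)^{2n+3}\,\frac{\mathcal M_1(k_1r^2,t)\,\mathcal M_2^{2n-2}(k_2r^2,t)}{\mathcal M_1(k_1r^2,0)\,\mathcal M_2^{2n-2}(k_2r^2,0)} .$$
The proof will also show that $A(r)>0$ almost everywhere.

### Known proofs

The Heisenberg case is due to Juillet [J], and the three-dimensional case to Agrachev and Lee [AL]. I know of two routes to the general theorem.

1. **Matrix Riccati equations.** The proof in [LLZ] uses the canonical frames of curves in Lagrangian Grassmannians [ZL] and a separate computation of their curvature [LL]. It then decouples a matrix Riccati equation with a singular boundary condition and applies matrix comparison theorems. Barilari and Rizzi [BR2] develop this method in much greater generality. Lee [L] derives a matrix Riccati equation from the Hamilton–Jacobi equation instead, but still needs its singular asymptotics and matrix comparison.

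2. **Riemannian approximation.** Baudoin, Grong, Kuwada and Thalmaier [BGKT] prove the sub-Laplacian bound (8) below, which implies the theorem. This is the simplest earlier route I know. It applies the index lemma to Riemannian metrics $g_\varepsilon$, using a pair of $\varepsilon$-dependent connections, solves the Jacobi systems of the model spaces, and lets $\varepsilon\to0$. Baudoin, Grong, Rizzi and Vega-Molino [BGRV] extend the method. They also prove the smooth convergence $d_\varepsilon\to d$ off the cut locus that justifies the pointwise limit. These papers obtain estimates uniform in $\varepsilon$, which the theorem does not require.

### What is new

The contribution is the proof in Section 3. It bounds the Hessian of $r$ directly, using one explicit family of horizontal competitors. In a suitable frame the bound is the scalar inequality (7), in which the vertical momentum of the geodesic does not appear.

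The argument uses one metric and one connection, and it treats all signs of $k_1,k_2$ together. It needs no Jacobi equation, Riccati equation, canonical symplectic frame or approximation. No comparison theorem or index lemma is quoted.

Several ingredients have precedents. Correcting a curve by the Reeb flow is the classical link between contact geodesics and isoperimetric problems [M]. Second-variation and Jacobi-field arguments along horizontal geodesics gave diameter bounds in [Ru, H] and, for Sasakian manifolds of any dimension, in [N]. Our frame and test functions are the $\varepsilon=0$ forms of objects used in [BGKT, BGNT]. The passage from a sub-Laplacian bound to measure contraction is standard [L, BR2], and we include its proof.

## 2. Standard background

We use two groups of standard facts. Neither involves a curvature bound, and the earlier proofs rely on the same background.

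**The connection** (see [DT] or [BGNT, §2.4]). The metric and the tensors $J,\xi,\alpha$ are $\nabla$-parallel, and the torsion is
$$\operatorname{Tor}(v,w)=\langle v,Jw\rangle\,\xi .$$
The local flow $\Phi_a$ of $\xi$ preserves $\alpha$ and the metric.

Write $\nabla_Hu$ for the horizontal gradient of $u$, and put $\Delta u=\operatorname{div}_\mu\nabla_Hu$. Since $\mu$ is parallel and $\operatorname{Tor}(v,\cdot)$ is trace-free, $\operatorname{div}_\mu Z=\operatorname{tr}\nabla Z$ for every vector field $Z$. Hence
$$\Delta u=\sum_{i=1}^{2n}\nabla^2u(e_i,e_i)$$
for any orthonormal basis $(e_i)$ of $\mathcal D$.

**The cut locus.** On any complete contact sub-Riemannian manifold, minimizing geodesics exist and are smooth. Let $\Omega$ be the complement of $o$ and of its cut locus. Then:

- $\Omega$ is open and of full measure, and $r$ is smooth on $\Omega$.
- Each $x\in\Omega$ is joined to $o$ by a unique minimizing geodesic, which lies in $\Omega\cup\{o\}$.

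See [BR1, §§2.2–2.3], and [BGRV, §2.3] for the statement about measure.

## 3. Proof of the theorem

Fix $x\in\Omega$, and put $\ell=r(x)$ and $h=(\xi r)(x)$. Let $\gamma:[0,\ell]\to M$ be the unit-speed minimizing geodesic from $o$ to $x$. A prime on a vector field along $\gamma$ denotes $\nabla_{\dot\gamma}$.

### Step 1. An index inequality

**Lemma.** *We have $\dot\gamma'=hJ\dot\gamma$ and $\nabla_Hr(x)=\dot\gamma(\ell)$. Moreover, if $V$ is a smooth horizontal field along $\gamma$ with $V(0)=0$ and $\int_0^\ell\langle V,J\dot\gamma\rangle\,dt=0$, then*
$$\nabla^2r\big(V(\ell),V(\ell)\big)\le\int_0^\ell\Big(\langle V',V'-hJV\rangle-K(V,\dot\gamma)\Big)dt. \tag{3}$$

*Proof.* To begin with, let $V$ be any smooth horizontal field with $V(0)=0$. For small $|s|$, let $s\mapsto c(s,t)$ be the $\nabla$-geodesic from $\gamma(t)$ with initial velocity $V(t)$. Put
$$S=\partial_sc,\qquad T=\partial_tc,\qquad X=T-\alpha(T)\xi .$$
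Then $\nabla_sS=0$, and $S$ is horizontal because $\mathcal D$ is parallel. At $s=0$ we have $S=V$ and $T=X=\dot\gamma$.

The curve $c(s,\cdot)$ need not be horizontal, so we replace it by
$$t\longmapsto\Phi_{-\int_0^t\alpha(T)}\big(c(s,t)\big).$$
This curve starts at $o$. Its velocity is $d\Phi(X)$, which is horizontal and has norm $|X|\le\frac12(1+|X|^2)$. Therefore
$$r\big(\Phi_{-a(s)}(c(s,\ell))\big)\le E(s), \tag{4}$$
where
$$a(s)=\int_0^\ell\alpha(T)\,dt,\qquad E(s)=\frac12\int_0^\ell(1+|X|^2)\,dt .$$
Both sides of (4) are smooth near $s=0$, and they are equal at $s=0$.

The horizontal and vertical parts of the torsion identity $\nabla_sT-\nabla_tS=\langle S,JT\rangle\xi$ are
$$\nabla_sX=\nabla_tS,\qquad \partial_s\big(\alpha(T)\big)=\langle S,JX\rangle .$$
Also $\nabla_s\nabla_tS=R(S,T)S$, since $\nabla_sS=0$. So the $s$-derivatives at $s=0$ are
$$
\begin{aligned}
a_s&=\int_0^\ell\langle V,J\dot\gamma\rangle\,dt,&\qquad a_{ss}&=\int_0^\ell\langle V,JV'\rangle\,dt,\\
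E_s&=\int_0^\ell\langle V',\dot\gamma\rangle\,dt,&\qquad E_{ss}&=\int_0^\ell\big(|V'|^2-K(V,\dot\gamma)\big)\,dt .
\end{aligned}\tag{5}
$$

The two sides of (4) have the same first derivative at $0$, so $dr(V(\ell))-ha_s=E_s$. After an integration by parts this reads
$$\big\langle\nabla_Hr(x)-\dot\gamma(\ell),\,V(\ell)\big\rangle=\int_0^\ell\langle V,\,hJ\dot\gamma-\dot\gamma'\rangle\,dt .$$
Since $V$ is arbitrary, the first two assertions follow.

Now assume $\int_0^\ell\langle V,J\dot\gamma\rangle\,dt=0$. Then $a(s)=O(s^2)$, so the left side of (4) equals $r(c(s,\ell))-ha(s)+O(s^3)$. As $c(\cdot,\ell)$ is a $\nabla$-geodesic, comparing second derivatives in (4) gives
$$\nabla^2r\big(V(\ell),V(\ell)\big)\le E_{ss}+ha_{ss}.$$
By (5) and the skew-symmetry of $J$, this is (3). $\square$

### Step 2. Two test functions

Choose an orthonormal basis of $\mathcal D_o$ beginning with $\dot\gamma(0),J\dot\gamma(0)$, and extend it along $\gamma$ by solving
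$$e_i'=hJe_i .$$
The frame stays horizontal, and it stays orthonormal because $J$ is skew. By the Lemma and $\nabla J=0$, we have $e_1=\dot\gamma$ and $e_2=J\dot\gamma$ throughout.

For $V=fe_i$, the constant $h$ cancels from (3):
$$\langle V',V'-hJV\rangle=\langle f'e_i+hfJe_i,\ f'e_i\rangle=f'^2. \tag{6}$$
Thus, whenever $f(0)=0$ and $f(\ell)=1$, we have at $x$
$$\nabla^2r(e_i,e_i)\le\int_0^\ell\big(f'^2-K(e_i,\dot\gamma)f^2\big)\,dt,\qquad\text{provided }\int_0^\ell f\,dt=0\text{ when }i=2. \tag{7}$$

Assume that $A(\ell)\ne0$. We estimate the terms of $\Delta r(x)$.

*The direction $e_1$.* By the Lemma, $|\nabla_Hr|=1$ on $\Omega$. So $\nabla^2r(e_1,e_1)=\langle\nabla_{e_1}\nabla_Hr,\nabla_Hr\rangle=0$.

*The directions $e_3,\dots,e_{2n}$* (absent if $n=1$). Take $f=\operatorname{sn}_{k_2}/\operatorname{sn}_{k_2}(\ell)$. Sum (7), use (1), and integrate by parts:
$$\sum_{i=3}^{2n}\nabla^2r(e_i,e_i)\le(2n-2)\int_0^\ell(f'^2-k_2f^2)\,dt=(2n-2)\frac{\operatorname{sn}_{k_2}'(\ell)}{\operatorname{sn}_{k_2}(\ell)} .$$

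*The direction $e_2$.* Write $\operatorname{sn}=\operatorname{sn}_{k_1}$ and $\sigma=\sigma_{k_1}$, and let $p(t)=\int_0^t\operatorname{sn}$ and $q(t)=\int_0^tp$. If $k_1\neq0$, then $p=(1-\operatorname{sn}')/k_1$ and $q=(t-\operatorname{sn})/k_1$. If $k_1=0$, then $p=t^2/2$ and $q=t^3/6$. In both cases
$$p''+k_1p=1,\qquad \sigma=p^2-q\operatorname{sn},\qquad \sigma'=p\operatorname{sn}-q\operatorname{sn}' .$$
Take
$$f(t)=\frac{p(\ell)\,p(t)-q(\ell)\operatorname{sn}(t)}{\sigma(\ell)} .$$
Then $f(0)=0$, $f(\ell)=1$, $\int_0^\ell f\,dt=0$, and $f''+k_1f$ is constant. So (7) and (1) give
$$\nabla^2r(e_2,e_2)\le\int_0^\ell(f'^2-k_1f^2)\,dt=f'(\ell)-\int_0^\ell(f''+k_1f)f\,dt=f'(\ell)=\frac{\sigma'(\ell)}{\sigma(\ell)} .$$

Adding the three estimates, we obtain
$$\Delta r\le\frac{A'(r)}{A(r)}\qquad\text{at every point of }\Omega\text{ where }A(r)\neq0. \tag{8}$$

### Step 3. Integration

First we check that $A>0$ on $(0,\ell]$. It is positive for small arguments, since $A(\rho)\sim\rho^{2n+2}/12$. Suppose it had a first positive zero $b\le\ell$. By (8), $(\log A)'(\rho)\ge\Delta r(\gamma(\rho))$ on $[b/2,b)$. The right side is bounded there, because $\gamma([b/2,b])$ is a compact subset of $\Omega$. This contradicts $\log A(\rho)\to-\infty$ as $\rho\uparrow b$.

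Now consider the smooth vector field $Z=-r\nabla_Hr$ on $\Omega$, whose divergence is $-1-r\Delta r$. By the Lemma, its integral curve through $x$ is $\tau\mapsto\gamma(e^{-\tau}\ell)$, which stays in $\Omega$ for all $\tau\ge0$. So for $t<1$ the map $\varphi_t$ is the flow of $Z$ at time $-\log(1-t)$. In particular, it is a diffeomorphism from $\Omega$ onto an open set.

Liouville's formula, the substitution $\rho=e^{-\tau}\ell$, and (8) give
$$\log\operatorname{Jac}\varphi_t(x)=-\int_{(1-t)\ell}^{\ell}\Big(\frac1\rho+\Delta r(\gamma(\rho))\Big)d\rho\ \ge\ \log\frac{(1-t)\,A((1-t)\ell)}{A(\ell)} .$$
Since $\Omega$ has full measure, the change of variables formula on $U\cap\Omega$ yields (2) for $t<1$. For $t=1$ the right side of (2) is zero. This proves the theorem. $\blacksquare$

## 4. Two complements

Neither is needed above. Both come from other choices of $V$ in the Lemma.

**The momentum-dependent bound.** The proof in [LLZ] gives a sharper estimate than the theorem states: *inequality (2) holds with $k_1,k_2$ replaced, at each $x$, by $k_1+h^2$ and $k_2+h^2/4$, where $h=(\xi r)(x)$.* We recover it as follows.

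For $i\ge3$, put $w_i=\cos(ht/2)\,e_i-\sin(ht/2)\,Je_i$. These fields form an orthonormal frame of $\mathcal D\cap\{e_1,e_2\}^\perp$ and satisfy $w_i'=\frac h2Jw_i$. For $V=fw_i$,
$$\langle V',V'-hJV\rangle=f'^2-\tfrac{h^2}{4}f^2 .$$

In the direction $e_2$, take $V=fe_2+ge_1$, where $f$ has mean zero and $g(t)=h\int_0^tf$. Then $g(0)=g(\ell)=0$ and $K(V,\dot\gamma)=f^2K(e_2,\dot\gamma)$. Also $V'=(f'+hg)e_2$ and $V'-hJV=f'e_2+g'e_1$, so
$$\int_0^\ell\langle V',V'-hJV\rangle\,dt=\int_0^\ell(f'^2+hgf')\,dt=\int_0^\ell(f'^2-h^2f^2)\,dt .$$

Step 2 therefore applies with the shifted constants. The equation $\dot\gamma'=hJ\dot\gamma$, applied to the initial segments of $\gamma$, shows that $\xi r$ is constant along $\gamma$. Hence Step 3 applies as well.

**A Ricci bound alone.** Lee [L] proved that nonnegative Tanaka–Webster Ricci curvature implies $\mathcal{MCP}(0,N)$ for some $N$. Here this follows at once, with $N=8n-3$.

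Use the mean-zero function $f(t)=3(t/\ell)^2-2t/\ell$ in (7) for every $i\ge2$. Since $\int_0^\ell f'^2\,dt=4/\ell$ and $\sum_{i\ge2}K(e_i,\dot\gamma)\ge0$, we get $\Delta r\le4(2n-1)/r$. Step 3 with $A(\rho)=\rho^{8n-4}$ gives
$$\mu(\varphi_t(U))\ge(1-t)^{8n-3}\mu(U).$$
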